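\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sh}{\mathbin{\#}}
\DeclareMathOperator{\Aut}{Aut}
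\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\title{Strict Wick--type quantization of Riemann surfaces\\ and locally symmetric spaces:\\ Isomorphisms at a fixed value of Planck's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraus, Roth, Schlei{\ss}inger and Waldmann classified the convergent Wick star product algebras $\cA(X)$ of hyperbolic Riemann surfaces up to strong isomorphy. This notion asks for one continuous map that is multiplicative for all values of $\hbar$. We drop continuity, fix $\hbar$, and let $X$ be any quotient of a bounded symmetric domain by a discrete group. We prove that the algebra isomorphisms between two such algebras are exactly the continuous extensions of the degree--preserving isomorphisms of their polynomial parts. In dimension one this gives a complete classification, orbifolds included. In particular, the annulus and the punctured disk have isomorphic algebras for every $\hbar$. In all dimensions a single value of $\hbar$ detects whether the group is trivial. We also classify the commutative algebras of ball quotients. The main analytic result is that the order of a holomorphic differential operator, possibly infinite, is determined by the growth of its powers.
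\end{abstract}

\section{Introduction}

Let $D\subset\C^n$ be a bounded symmetric domain in its Harish-Chandra realization, for instance the unit disk $\D$ or the unit ball $\Ball^n$. The complexification $G$ of $\Aut(D)$ acts on the compact dual $\check D\supset\C^n$, and its Lie algebra $\g$ consists of the holomorphic vector fields on $\check D$. This paper concerns the Fr\'echet space $\cH(\Omega)$ of holomorphic functions on the adjoint orbit
$$\Omega:=G\cdot E\subset\g\,,\qquad E:=z_1\partial_1+\dots+z_n\partial_n\,.$$
The orbit is a smooth affine variety, and it contains $D\cong\Aut(D)\cdot E$ as a maximal totally real submanifold. For the disk it is the complement of the curve $zw=1$ in $\hat{\C}^2$. We identify $\cH(\Omega)$ with the space $\cA(D)$ of its restrictions to $D$.

The space $\cA(D)$ carries a continuous $\Aut(D)$--invariant star product $\star_\hbar$ of Wick type. On polynomials this is the Berezin product studied by Cahen, Gutt and Rawnsley \cite{CGR}. The passage to $\cH(\Omega)$ is due to Kraus, Roth, Sch\"otz and Waldmann \cite{KRSW1} for the ball, and Schmitt \cite{Sch} has treated general semisimple orbits. The parameter $\hbar$ ranges over a set $\mathscr{D}(D)$ with countable complement, which for the ball is $\C\setminus\{0,-1,-1/2,-1/3,\dots\}$. We recall the construction in Section~\ref{sec:basic}. For a discrete group $\Gamma\subset\Aut(D)$, possibly with torsion, we put
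$$X:=D/\Gamma\,,\qquad \cA(X):=\cA(D)^\Gamma\,,\qquad \cA_\hbar(X):=(\cA(X),\star_\hbar)\,.$$

Kraus, Roth, Schlei{\ss}inger and Waldmann call $\cA(X)$ and $\cA(Y)$ \emph{strongly isomorphic} if a single homeomorphism is an algebra isomorphism $\cA_\hbar(X)\to\cA_\hbar(Y)$ for all $\hbar$. Their main result reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{KRSW2}}]\label{thm:old}
The algebras of hyperbolic Riemann surfaces fall into four strong isomorphy classes. These correspond to the disk, the annuli, the punctured disk, and all remaining surfaces. In the last case $\cA(X)=\C$.
\end{theorem}

A strong isomorphism respects every coefficient of the expansion of $\star_\hbar$ at $\hbar=0$, and this is how \cite{KRSW2} separates the annulus from the punctured disk. Theorem~\ref{thm:old} does not say when two of the algebras $\cA_\hbar(X)$ themselves are isomorphic. We study this question in every dimension. From now on an \emph{isomorphism}, written $\cong$, is an isomorphism of abstract $\C$--algebras, with no continuity assumed.

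\begin{definition}[Polynomial part]
The map $\Omega\to\check D$, $g\cdot E\mapsto g(0)$, is an affine bundle. Let $\cP^d(X)$ be the space of all $f\in\cA(X)$ which are polynomials of degree at most $d$ on each fibre. Put $\cP(X):=\bigcup_d\cP^d(X)$ and $\cP_\hbar(X):=(\cP(X),\star_\hbar)$. We call an isomorphism \emph{filtered} if it maps $\cP^d(X)$ onto $\cP^d(Y)$ for all $d$.
\end{definition}

The spaces $\cP^d(X)$ have finite dimension. For example, $\cP^d(\D)$ is spanned by the functions $z^j\bar z^k/(1-|z|^2)^d$ with $j,k\le d$. The graded algebra associated with $\cP_\hbar(X)$ is the ring of invariants
$$\cR(X):=\C[T^*\check D]^\Gamma\,.$$
Our main result shows that the isomorphism problem is purely algebraic.

\begin{theorem}[Rigidity]\label{thm:main}
Let $X=D/\Gamma$ and $Y=D'/\Gamma'$ be quotients of bounded symmetric domains by discrete groups, and let $\hbar\in\mathscr{D}(D)$ and $\hbar'\in\mathscr{D}(D')$.
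\begin{itemize}
\item[(a)] Every isomorphism $\cA_\hbar(X)\to\cA_{\hbar'}(Y)$ is a homeomorphism and is filtered.
\item[(b)] Every filtered isomorphism $\cP_\hbar(X)\to\cP_{\hbar'}(Y)$ extends uniquely to an isomorphism $\cA_\hbar(X)\to\cA_{\hbar'}(Y)$.
\end{itemize}
\end{theorem}

The dimensions of $X$ and $Y$ may differ, and $\cR(X)$ need not be finitely generated. To state the consequences we need some model algebras. For positive integers $d_1,\dots,d_r$ let
$$\cE(d_1,\dots,d_r):=\Big\{g\in\cH(\C^r)\,:\,\sup_t|g(t)|\exp\Big(-\delta\sum_j|t_j|^{1/d_j}\Big)<\infty\text{ for all }\delta>0\Big\}\,,$$
with the pointwise product. Thus $\cE(1)$ is the algebra of entire functions of exponential type zero.

\begin{theorem}[Classification in dimension one]\label{thm:one}
Let $\Gamma,\Gamma'$ be Fuchsian groups and $\hbar,\hbar'\in\mathscr{D}(\D)$. Then $\cA_\hbar(\D/\Gamma)\cong\cA_{\hbar'}(\D/\Gamma')$ if and only if one of the following holds.
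\begin{itemize}
\item[(a)] The groups are finite of the same order, and $\hbar=\hbar'$ or $1/\hbar+1/\hbar'=2$.
\item[(b)] Both groups are infinite cyclic. The algebras are then isomorphic to $\cE(1)$.
\item[(c)] Both groups are infinite dihedral. The algebras are then isomorphic to $\cE(2)$.
\item[(d)] Both groups are non--elementary. The algebras are then equal to $\C$.
\end{itemize}
\end{theorem}

So for hyperbolic Riemann surfaces and any fixed $\hbar$, we have $\cA_\hbar(X)\cong\cA_\hbar(Y)$ exactly when $X$ and $Y$ are homeomorphic or both have non--abelian fundamental group. Two of the four classes in Theorem~\ref{thm:old} merge, and the algebra becomes a topological invariant. An explicit isomorphism between the two merging cases is given in Remark~\ref{rem:explicit}.

The next result extends the simply connected, the commutative and the degenerate case of Theorem~\ref{thm:old} to higher dimensions. Throughout, $H$ denotes the Zariski closure of $\Gamma$ in $G$, and $G^0$, $H^0$ are the identity components.

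\begin{theorem}[Arbitrary dimension]\label{thm:higher}
Let $X=D/\Gamma$.
\begin{itemize}
\item[(a)] $\Gamma$ is trivial if and only if $\cA_\hbar(X)\cong\cA_{\hbar'}(D)$ for some $\hbar,\hbar'\in\mathscr{D}(D)$.
\item[(b)] Suppose that $D$ is a ball or that $H$ is reductive. If $\cA_\hbar(X)$ is commutative for one $\hbar$, then
$$\cA_\hbar(X)\cong\cE(d_1,\dots,d_r)^\Phi\qquad\text{for every }\hbar\in\mathscr{D}(D)\,.$$
Here $\Phi\subset\mathrm{GL}_r(\C)$ is a finite group which preserves the grading $\deg t_j=d_j$, and $r\ge0$, $d_j$, $\Phi$ do not depend on $\hbar$. If $X$ and $Y$ both satisfy these hypotheses, then $\cA_\hbar(X)\cong\cA_{\hbar'}(Y)$ if and only if $\cR(X)$ and $\cR(Y)$ are isomorphic as graded algebras.
\item[(c)] $\cA(X)=\C$ if and only if, in every finite dimensional rational representation of $G$, each vector fixed by $\Gamma$ is fixed by $G^0$. For the ball this holds if and only if $\Gamma$ is Zariski dense.
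\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} also explains why strong isomorphy distinguishes the annulus from the punctured disk. For $\Gamma\subset\Aut(\Ball^n)=\mathrm{PU}(1,n)$ let $\mathcal{C}(\Gamma)$ be the algebra of all matrices in $\C^{(n+1)\times(n+1)}$ which commute with the lifts of $\Gamma$. It is $\C\times\C$ for an annulus and $\C[t]/(t^2)$ for the punctured disk.

\begin{corollary}\label{cor:strong}
Let $X=\Ball^n/\Gamma$ and $Y=\Ball^{n'}/\Gamma'$. If one map is an isomorphism $\cA_\hbar(X)\to\cA_\hbar(Y)$ for two distinct values of $\hbar$, then $\mathcal{C}(\Gamma)\cong\mathcal{C}(\Gamma')$.
\end{corollary}

\begin{remark}[Earlier work and scope]
The new ingredient in all these results is Theorem~\ref{thm:main}. The algebraic facts that we combine with it are largely known. The isomorphism problem behind Theorem~\ref{thm:one}\,(a) was solved by Dixmier \cite{Di} for the trivial group, and by Bavula and Jordan \cite{BJ} for generalized Weyl algebras. We need only its elementary filtered version. The reductive case of Theorem~\ref{thm:higher}\,(b) uses Knop's work \cite{Kn}. Holomorphic invariants of Zariski dense subgroups were studied by Barth and Otte \cite{BO}, and the condition in Theorem~\ref{thm:higher}\,(c) is modelled on the epimorphic subgroups of Bien and Borel \cite{BiBo}. For noncommutative algebras in dimension at least two, Theorem~\ref{thm:main} provides a complete algebraic invariant, but we do not list the isomorphism classes.
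\end{remark}

The paper is organized as follows. In Section~\ref{sec:basic} we realize $\cA_\hbar(X)$ as an algebra of differential operators of infinite order. Section~\ref{sec:hom} contains three theorems about such algebras, which are proved in Section~\ref{sec:homproofs}. Section~\ref{sec:comm} deals with the commutative case. In Section~\ref{sec:proofs} we deduce the results stated above.

\section{The star product and differential operators of infinite order}\label{sec:basic}

We write $z\cdot w=\sum z_jw_j$. Let $\cS_n$ be the Fr\'echet space of all entire functions $a(z,\zeta)=\sum a_\alpha(z)\zeta^\alpha$ on $\C^n\times\C^n$ such that
$$\|a\|_{\rho,\delta}:=\sup_{|z|\le\rho,\ \zeta\in\C^n}|a(z,\zeta)|\,e^{-\delta|\zeta|}<\infty\qquad\text{for all }\rho,\delta>0\,.$$
We identify $a$ with the operator $\sum a_\alpha\partial^\alpha$. These are the holomorphic differential operators of infinite order on $\C^n$, see \cite{SKK}. By the Cauchy estimates, the action $\cS_n\times\cH(V)\to\cH(V)$ is continuous for every open $V\subset\C^n$, and composition is the continuous product
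\begin{equation}\label{eq:leibniz}
a\sh b=\sum_\alpha\frac1{\alpha!}\,\partial_\zeta^\alpha a\;\partial_z^\alpha b\,.
\end{equation}
The order $\ord a\le\infty$ is the degree of $a$ in $\zeta$. If it is finite, the part of top degree is the principal symbol. For a subalgebra $\cB\subset\cS_n$ we write $\cB^d:=\{b\in\cB:\ord b\le d\}$ and $\cB^{\rm fin}:=\bigcup_d\cB^d$.

\begin{definition}[Tame algebras]
A closed unital subalgebra $\cB\subset\cS_n$ is \emph{tame} if it has the following properties.
\begin{itemize}
\item[(T1)] There is an integer $K$ such that, for all $d$, each $b\in\cB^d$ is a polynomial of degree at most $Kd$ in $z$.
\item[(T2)] There are continuous linear maps $\pi_d:\cB\to\cB^d$ such that $b=\sum_d\pi_db$ and $\|\pi_db\|_{\rho,\delta}^{1/d}\to0$ for all $b\in\cB$ and $\rho,\delta>0$. The sum is finite if $b\in\cB^{\rm fin}$.
\end{itemize}
\end{definition}

For example, the substitution $t_j=\zeta_j^{d_j}$ identifies $\cE(d_1,\dots,d_r)^\Phi$ with a tame algebra of operators with constant coefficients. Here $\pi_d$ takes the homogeneous part of degree $d$ in $\zeta$, and (T2) follows from the Cauchy estimates.

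We use the following standard facts, see \cite{Loos} and \cite[Theorem 3.8]{FK}. For reducible $D$ they are applied factor by factor.
\begin{itemize}
\item[(D1)] The Jordan triple determinant is a polynomial $\Delta(z,w)=1-z\cdot w+\dots$, equal to $1-z\cdot w$ for the ball, such that $\Delta(z,\bar w)\ne0$ on $D\times D$. For $\gamma\in\Aut(D)$ there is a zero--free $j_\gamma\in\cH(D)$ with $\Delta(\gamma z,\overline{\gamma w})=j_\gamma(z)\overline{j_\gamma(w)}\Delta(z,\bar w)$. The map $\xi(z,w):=-\partial_z\log\Delta(z,w)$ satisfies $\Delta(z+u,w)=\Delta(z,w)\Delta(u,\xi(z,w))$.
\item[(D2)] The affine bundle $\Omega\to\check D$ is $G$--equivariant and modelled on $T^*\check D$. Its part over $\C^n$ is a Zariski open chart $\C^{2n}$ with coordinates $(z,\xi)$, where $\xi$ is affine on the fibres. The point $z\in D$ has coordinates $(z,\xi(z,\bar z))$.
\item[(D3)] The polynomials on $\C^n$ split into spaces $V_\m$ of homogeneous polynomials of degree $|\m|$, orthogonal in $L^2$ of the unit sphere, such that
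$$p(\partial_u)\Delta(u,\xi)^{-\nu}\big|_{u=0}=(\nu)_\m\,p(\xi)\,,\qquad p\in V_\m\,.$$
If $D$ is irreducible of rank $\ell$ and root multiplicity $a_D$, then $\m=(m_1\ge\dots\ge m_\ell\ge0)$ and $(\nu)_\m=\prod_{j=1}^\ell\prod_{i=0}^{m_j-1}\big(\nu-(j-1)a_D/2+i\big)$.
\end{itemize}

We always write $\nu=1/\hbar$. The set $\mathscr{D}(D)$ consists of all $\hbar\ne0$ for which no $(\nu)_\m$ vanishes. Fix such an $\hbar$ and put $k_w:=\Delta(\cdot,\bar w)^{-\nu}$. The \emph{Berezin symbol} of an operator $a$ is the function $z\mapsto(ak_z)(z)/k_z(z)$ on $D$. By (D1) and (D3) it is the restriction to $D$ of
\begin{equation}\label{eq:berezin}
(\beta a)(z,\xi):=\sum_\m(\nu)_\m\,a_\m(z,\xi)\,,
\end{equation}
where $a_\m(z,\cdot)$ is the $V_\m$--component of $a(z,\cdot)$.

Let $M_k(a,\rho)$ be the maximum over $|z|\le\rho$ of the $L^2$--norm, on the unit sphere, of the $k$--homogeneous part of $a(z,\cdot)$. The seminorms $\sup_k t^kM_k(a,\rho)$ with $t,\rho>0$ define the topology of $\cH(\C^{2n})$, and the seminorms $\sup_k k!\,t^kM_k(a,\rho)$ define that of $\cS_n$. Moreover, $C^{-k}k!\le|(\nu)_\m|\le C^kk!$ for $|\m|=k$. Hence $\beta:\cS_n\to\cH(\C^{2n})$ is a linear homeomorphism. For $f,g\in\cA(D)$ we define
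$$\Op f:=\beta^{-1}(f|_{\C^{2n}})\,,\qquad f\star_\hbar g:=\beta(\Op f\sh\Op g)\,.$$
For the ball this gives
\begin{equation}\label{eq:origin}
(f\star_\hbar g)(0)=\sum_\alpha\frac{\bar\partial^\alpha f(0)\,\partial^\alpha g(0)}{\alpha!\;\nu(\nu+1)\cdots(\nu+|\alpha|-1)}\,.
\end{equation}
Together with invariance, (\ref{eq:origin}) shows that on the disk $\star_\hbar$ is the product of \cite{HMRS} and \cite[Section 6]{KRSW2}.

Parts (a) and (c) of the next result are known in substance, see \cite{BoBr,CGR,KRSW1,Sch}. We include the arguments because we need this particular realization.

\begin{proposition}\label{prop:basic}
Let $X=D/\Gamma$ and $\hbar\in\mathscr{D}(D)$.
\begin{itemize}
\item[(a)] $\Op$ maps $\cA(D)$ homeomorphically onto a closed subalgebra of $\cS_n$, and $\star_\hbar$ is $G$--invariant.
\item[(b)] $\cB:=\Op\cA(X)$ is tame, and $\cB^d=\Op\cP^d(X)$ has finite dimension.
\item[(c)] The principal symbol induces a $G$--equivariant isomorphism $\gr\cP_\hbar(D)\to\cR(D)$. There is a Lie homomorphism $\g\to\cP^1(D)$, $v\mapsto\hat v$, such that $\hat v$ has principal symbol $v$ and $v$ acts on $\cP(D)$ as the commutator with $\hat v$.
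\end{itemize}
\end{proposition}

Since $G$ is reductive, the filtration of $\cP(D)$ splits equivariantly. So (c) implies $\gr\cP_\hbar(D)^L=\cR(D)^L$ for every subgroup $L\subset G$. In particular, $\gr\cP_\hbar(X)=\cR(X)$.

\begin{proof}
(i) The complement of the chart in $\Omega$ is a proper analytic subset. By the maximum principle, restriction to the chart is a topological embedding. Hence so is $\Op$, and its image is closed. By (\ref{eq:berezin}), $\ord\Op f\le d$ if and only if $f\in\cP^d(D)$. This space consists of the holomorphic sections of a homogeneous vector bundle over the compact manifold $\check D$, so it is a finite dimensional $G$--module.

The field $E$ acts on $z^\beta\xi^\alpha$ with eigenvalue $|\beta|-|\alpha|$. Thus every weight $\lambda$ of $\cP^d(D)$ satisfies $\lambda(E)\ge-d$. The set of weights is invariant under the Weyl group $W$, and each $W$--orbit has sum zero. Hence $\lambda(E)\le(|W|-1)d$. This proves (T1) with $K=|W|$. It also shows that the elements of $\cP(D)$ are regular functions on $\Omega$. Conversely, let $\mathcal{Q}^d$ be the space of restrictions to $\Omega$ of polynomials of degree at most $d$ on $\g$. The fibres of $\Omega$ are affine subspaces of $\g$, so $\mathcal{Q}^d\subset\cP^d(D)$.

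(ii) Let $U$ be a maximal compact subgroup of $G$. We use the $L^2$--norm of the invariant probability measure on $U\cdot E$, which is a set of uniqueness in $\Omega$. Let $\pi_d$ be the orthogonal projection onto $\mathcal{Q}^d\ominus\mathcal{Q}^{d-1}$. It commutes with $U$, hence with $G$, and so it preserves $\cA(X)$.

Every $f\in\cH(\Omega)$ extends to an entire function on $\g$ by Cartan's theorem. Its Taylor polynomials show that $f=\sum\pi_df$ in $L^2$ and $\|\pi_df\|_{L^2}^{1/d}\to0$. Write $g\in G$ as $g=u\exp(iv)$ with $u\in U$ and $v$ in the Lie algebra of $U$. On $\mathcal{Q}^d$ the operator $iv$ is self--adjoint with eigenvalues $O(d|v|)$. So $g$ has norm at most $C^d$ there, locally uniformly in $g$. Evaluation at $E$ has norm $(\dim\mathcal{Q}^d)^{1/2}$ on $\mathcal{Q}^d$. Therefore $|\pi_df|^{1/d}\to0$ locally uniformly on $\Omega$, and (T2) follows.

(iii) For $\gamma\in\Aut(D)$ the operator $U_\gamma u:=j_\gamma^\nu\cdot(u\circ\gamma)$ maps $k_{\gamma w}$ to a multiple of $k_w$. A differential operator of finite order on $D$ is determined by its Berezin symbol, by (\ref{eq:berezin}). Hence
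\begin{equation}\label{eq:covariance}
\Op(f\circ\gamma)=U_\gamma(\Op f)U_\gamma^{-1}\,,\qquad f\in\cP(D)\,.
\end{equation}
For $f,g\in\cP(D)$ it follows that $(f\star_\hbar g)\circ\gamma=(f\circ\gamma)\star_\hbar(g\circ\gamma)$, and this is a polynomial in $(z,\xi)$. So $f\star_\hbar g$ is regular on every $\Aut(D)$--translate of the chart. These translates cover $\Omega$, because $\Aut(D)$ is Zariski dense in $G$. Thus $\cP(D)$ is closed under $\star_\hbar$, and the product is $G$--invariant on it. Since $\cP(D)$ is dense in $\cA(D)$, parts (a) and (b) follow.

(iv) By (\ref{eq:covariance}), the principal symbol maps $\cP^d(D)/\cP^{d-1}(D)$ injectively and equivariantly into $H^0(\check D,S^dT\check D)$. The bundle in (i) has a filtration with quotients $S^kT\check D$, $k\le d$, and $H^1(\check D,S^kT\check D)=0$, see \cite[\S1]{BoBr}. So the dimensions agree. Finally, differentiate the projective action $U_\gamma$. As $\g$ is semisimple, this gives a Lie homomorphism into the operators of first order. Their Berezin symbols $\hat v$ depend equivariantly on $v$, so they are linear functions on $\Omega$. The commutator formula is the derivative of (\ref{eq:covariance}).
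\end{proof}

\section{Homomorphisms between algebras of operators of infinite order}\label{sec:hom}

Theorem~\ref{thm:main} rests on three results about $\cS_n$. The first describes the order of an operator in terms of the topological algebra alone. We write $a^{\#k}$ for the $k$-th power of $a$ in $\cS_n$.

\begin{theorem}[Order and growth of powers]\label{thm:growth}
Let $a\in\cS_n$ and let $d\ge0$ be an integer. Then $\ord a\le d$ if and only if for all $\rho,\delta>0$ there is a constant $C$ such that
\begin{equation}\label{eq:growth}
\|a^{\#k}\|_{\rho,\delta}\le C^kk^{dk}\qquad\text{for all }k\ge1\,.
\end{equation}
\end{theorem}

The difficulty is that an operator of infinite order has no principal symbol. We therefore have to rule out cancellation in (\ref{eq:leibniz}) by other means.

\begin{theorem}[Automatic continuity]\label{thm:auto}
Let $\cB$ be a Fr\'echet space with a continuous associative product, and let $T:\cB\to\cS_n$ be an algebra homomorphism. If the range of $T$ contains an operator of finite positive order, then $T$ is continuous.
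\end{theorem}

\begin{theorem}[Extension]\label{thm:ext}
Let $\cB_1\subset\cS_n$ and $\cB_2\subset\cS_{n'}$ be tame. Every isomorphism $T:\cB_1^{\rm fin}\to\cB_2^{\rm fin}$ with $T\cB_1^d=\cB_2^d$ for all $d$ extends to an isomorphism of Fr\'echet algebras $\cB_1\to\cB_2$.
\end{theorem}

\section{Homomorphisms between algebras of operators of infinite order -- Proof of Theorems \ref{thm:growth}, \ref{thm:auto} and \ref{thm:ext}}\label{sec:homproofs}

We begin with a lower bound for the square of an operator. Near a point where $\log|a|$ can be touched from above by a flat paraboloid, $a$ behaves like an exponential, and exponentials can be composed exactly. The composition involves two different points, which have to match. We find a matching pair by showing that the contact points fill most of a ball. The estimate of the contact set follows the Alexandrov--Bakelman--Pucci method, see \cite{CC}.

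\begin{lemma}\label{lem:square}
There is a constant $C_0\ge1$, depending only on $n$, with the following property. Let $L>0$ and $a\in\cS_n$ satisfy $a(0,0)=1$ and
$$|a(z,\zeta)|\le e^{L(|z|+|\zeta|)}\qquad\text{for }|z|\le C_0L,\ \zeta\in\C^n\,.$$
Then $|(a\sh a)(z,\zeta)|\ge\frac12e^{-C_0L^2}$ at some point with $|z|,|\zeta|\le C_0L$.
\end{lemma}

\begin{proof}
We first choose $\mu\in(0,1/2)$ small and then $M$ large, both depending only on $n$. Put
$$R:=ML\,,\qquad \theta:=\sqrt{38/(M\mu)}<1\,,\qquad C_0:=M^2+36M\,.$$
Let $B_t$ be the closed ball of radius $t$ about $0$ in $\C^{2n}=\R^{4n}$. The function $\varphi:=\log|a|$ is subharmonic, and it is harmonic off the zeros of $a$. We have $\varphi(0)=0$ and $\varphi(x)\le2L|x|$ on $B_{10R}$.

(i) \emph{The contact set is large.} The mean of the nonnegative function $2LR-\varphi$ over $B_R$ is at most $2LR$. Hence the compact set $V:=\{y\in B_R:\varphi(y)\ge-18LR\}$ has volume at least $0.9\vol B_R$. Let $S$ be the compact set of all points $p$ at which $\varphi(x)-\mu|x-y|^2$ attains its maximum over $B_{10R}$ for some $y\in V$.

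For such $p$ and $y$, comparison with $x=y$ gives $\varphi(p)\ge-18LR$ and $\mu|p-y|^2\le38LR$. Thus $|p-y|\le\theta R$ and $p\in B_{2R}$. As the maximum is interior, $\nabla\varphi(p)=2\mu(p-y)$. In particular $|\nabla\varphi(p)|\le2\mu\theta R$, and
\begin{equation}\label{eq:touch}
\varphi(x)\le Q_p(x):=\varphi(p)+\langle\nabla\varphi(p),x-p\rangle+\mu|x-p|^2\,,\qquad x\in B_{10R}\,.
\end{equation}
The Hessian of $\varphi$ at $p$ is at most $2\mu$ and has trace zero. So its norm is at most $8n\mu$. The map $p\mapsto p-\nabla\varphi(p)/(2\mu)$ is smooth near $S$ and maps $S$ onto $V$. On $S$ its derivative is positive semidefinite with trace $4n$, and hence has determinant at most $1$. Therefore $\vol S\ge\vol V\ge0.9\vol B_R$.

(ii) \emph{The gradient is Lipschitz on $S$.} Let $p,q\in S$ and $t:=|p-q|>0$. The balls $B(q,t)\subset B(p,2t)$ lie in $B_{10R}$. By (\ref{eq:touch}) and the sub--mean value property, $Q_p-\varphi$ is nonnegative with mean at most $4\mu t^2$ on $B(p,2t)$. Likewise, $Q_q-\varphi$ is nonnegative with mean at most $\mu t^2$ on $B(q,t)$. So $|Q_p-Q_q|$ has mean $O(\mu t^2)$ on $B(q,t)$. The function $Q_p-Q_q$ is affine with gradient $\nabla\varphi(p)-\nabla\varphi(q)-2\mu(p-q)$. It follows that
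$$|\nabla\varphi(p)-\nabla\varphi(q)|\le C(n)\,\mu\,|p-q|\,.$$

(iii) \emph{A matching pair.} Near $S$ define
$$\Psi_1(z,\zeta):=\Big(z+\frac{\partial_\zeta a}{a},\ \zeta\Big)\,,\qquad\Psi_2(z,\zeta):=\Big(z,\ \zeta+\frac{\partial_za}{a}\Big)\,.$$
The vector $(\partial_za,\partial_\zeta a)/a$ is the complex conjugate of $\nabla\varphi$. For small $\mu$, steps (i) and (ii) show that both maps are injective on $S$ and have Jacobian at least $0.9$ there. So $\Psi_1(S)$ and $\Psi_2(S)$ each have volume at least $0.81\vol B_R$. They lie in $B_{(1+2\theta)R}$, whose volume is less than $1.62\vol B_R$ for large $M$. Hence $\Psi_1(p_1)=\Psi_2(p_2)$ for some $p_1,p_2\in S$. This means that
$$p_1=(z,\zeta+\eta)\,,\quad p_2=(z+w,\zeta)\,,\qquad\text{where}\quad w=\frac{\partial_\zeta a}{a}(p_1)\,,\quad\eta=\frac{\partial_za}{a}(p_2)\,.$$
Note that $|z|,|\zeta|\le2R$ and $|w|,|\eta|\le2\mu\theta R$.

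(iv) \emph{The product at $(z,\zeta)$.} Define entire functions of $v\in\C^n$ by
$$g_1(v):=\frac{a(z,\zeta+\eta+v)}{a(p_1)}\,e^{-w\cdot v}\,,\qquad g_2(v):=\frac{a(z+w+v,\zeta)}{a(p_2)}\,e^{-\eta\cdot v}\,.$$
For entire $F_1,F_2$ with $F_1$ of exponential type, let $(F_1|F_2):=\sum_\alpha\partial^\alpha F_1(0)\,\partial^\alpha F_2(0)/\alpha!$. Multiplying one argument by $e^{c\cdot v}$ has the same effect as replacing $v$ by $v+c$ in the other. Using this twice, we obtain from (\ref{eq:leibniz})
\begin{equation}\label{eq:exact}
(a\sh a)(z,\zeta)=\big(a(z,\zeta+\cdot)\,\big|\,a(z+\cdot,\zeta)\big)=a(p_1)\,a(p_2)\,e^{-w\cdot\eta}\,(g_1|g_2)\,.
\end{equation}
By (\ref{eq:touch}), $|g_j(v)|\le e^{\mu|v|^2}$ for $|v|\le R$. For $|v|\ge R$ and large $M$, the hypothesis gives
$$\log|g_1(v)|\le L(4R+|v|)+18LR+|w||v|\le(23/M+2\mu\theta)R|v|\le\mu R|v|\,.$$
Let $|\alpha|=k\ge1$, and put $t_2:=\min\{R,\sqrt{k/\mu}\}$ and $t_1:=k/(\mu t_2)$. Then $|g_j(v)|\le e^k$ for $|v|\le t_j$. The Cauchy estimates yield
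$$\frac{|\partial^\alpha g_1(0)\,\partial^\alpha g_2(0)|}{\alpha!}\le\alpha!\Big(\frac n{t_1t_2}\Big)^ke^{2k}\le(e^2n\mu)^k\,.$$
There are at most $n^k$ such $\alpha$, and $g_1(0)=g_2(0)=1$. Hence $|(g_1|g_2)|\ge1/2$ for small $\mu$. Now (\ref{eq:exact}) gives $|(a\sh a)(z,\zeta)|\ge\frac12e^{-36LR-R^2}=\frac12e^{-C_0L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(i) Let $\ord a\le d$. The Cauchy estimates on $k$ nested balls about $z$, whose radii differ by $\delta/k$, give
\begin{equation}\label{eq:cauchy}
|(a^{\#k}u)(z)|\le C^kk^{dk}\sup_{B(z,\delta)}|u|\,,\qquad|z|\le\rho\,,\quad u\in\cH(\C^n)\,,
\end{equation}
with $C=C(a,\rho,\delta)$. The choice $u(z)=e^{z\cdot\zeta}$ proves (\ref{eq:growth}).

(ii) For the converse let $\kappa:=1/(20C_0)$ and $c:=1/(2e^2)$. For $b\in\cS_n$ and $s>0$ put
$$N_s(b):=\max_{|z|\le2,\ \zeta\in\C^n}|b(z,\zeta)|\,e^{-(s+\kappa|z|)|\zeta|}\,.$$
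We claim that
\begin{equation}\label{eq:doubling}
N_s(b)>\|b\|_{2,\kappa}\quad\Longrightarrow\quad N_{3s/2}(b\sh b)\ge c\,N_s(b)^2\,.
\end{equation}
Let the maximum be attained at $(z_0,\zeta_0)$, and put $\tau:=s+\kappa|z_0|$ and $r:=|\zeta_0|+1/\tau$. The assumption forces $\tau<\kappa$. So $|z_0|<1$, and the ball $|z-z_0|\le\tau/\kappa$ lies in $|z|\le2$. For $z$ in this ball and all $\zeta$,
$$(s+\kappa|z|)|\zeta|\le\tau|\zeta_0|+\kappa r|z-z_0|+2\tau|\zeta-\zeta_0|\,.$$
Put $L:=\sqrt{2\kappa r\tau}$ and $\lambda:=2\tau/L$. Then the function $b(z_0+\lambda z,\zeta_0+\zeta/\lambda)/b(z_0,\zeta_0)$ is bounded by $e^{L(|z|+|\zeta|)}$ for $|z|\le L/(2\kappa)=10C_0L$. This change of variables respects (\ref{eq:leibniz}). Lemma~\ref{lem:square} therefore gives a point $(z_1,\zeta_1)$ with $\kappa|z_1-z_0|\le\tau/10$ and $|\zeta_1-\zeta_0|\le r/20$ such that
$$|(b\sh b)(z_1,\zeta_1)|\ge\tfrac12N_s(b)^2e^{2\tau|\zeta_0|-\tau r/10}=c\,N_s(b)^2e^{1.9\,\tau r}\,.$$
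Since $(3s/2+\kappa|z_1|)|\zeta_1|\le1.6\,\tau\cdot1.05\,r<1.9\,\tau r$, this proves (\ref{eq:doubling}).

(iii) Now assume (\ref{eq:growth}) and let $0<s\le\kappa$. Put $s_j:=(3/2)^js$ and $b_j:=a^{\#2^j}$. Let $j$ be the first index with $N_{s_j}(b_j)\le\|b_j\|_{2,\kappa}$. This inequality holds as soon as $s_j\ge\kappa$. Hence $s_j\le1$ and $k:=2^j\le(3/2)^{2j}\le s^{-2}$. Applying (\ref{eq:doubling}) $j$ times, we get
$$(cN_s(a))^k\le cN_{s_j}(b_j)\le C^kk^{dk}\,.$$
So $N_s(a)\le c^{-1}Cs^{-2d}$. With $s=1/|\zeta|$ this shows that $a(0,\cdot)$ is a polynomial of degree at most $2d$. The hypothesis is invariant under translations in $z$, so $m:=\ord a\le2d$.

We may assume $a\ne0$. Let $\sigma$ be its principal symbol, and choose $(z,\zeta)$ with $|\zeta|=1$ and $\sigma(z,\zeta)\ne0$. The principal symbol of $a^{\#k}$ is $\sigma^k$. For $\rho>|z|$, the Cauchy estimate for $t\mapsto a^{\#k}(z,t\zeta)$ on $|t|=k$ gives $|\sigma(z,\zeta)|^kk^{mk}\le e^k\|a^{\#k}\|_{\rho,1}$. Hence $m\le d$.
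\end{proof}

The proof of Theorem~\ref{thm:auto} combines Cauchy--Kovalevskaya majorants with a gliding hump argument of the kind used for algebras of power series, see \cite{Da}.

\begin{proof}[Proof of Theorem \ref{thm:auto}]
Let $P=T(x)$ have order $m$, where $1\le m<\infty$. Suppose that $b_i\to0$ and $Tb_i\to a$. By the closed graph theorem, it suffices to show that $a(z_0,\cdot)=0$ at each point $z_0$ where the principal symbol of $P$ is not the zero polynomial in $\zeta$. After an affine change of coordinates and a rescaling of $x$, we have $z_0=0$, and the coefficient of $\partial_1^m$ in $P$ equals $1$ at $0$.

(i) For $0<\varepsilon\le1/2$ let $\mathcal{X}$ be the Banach space of power series
$$u=\sum_\beta u_\beta\frac{z^\beta}{\beta!}\qquad\text{with}\qquad\|u\|:=\sum_\beta|u_\beta|\frac{\varepsilon^{|\beta|+\beta_1}}{|\beta|!}<\infty\,.$$
Each $u\in\mathcal{X}$ is holomorphic and bounded by $\|u\|$ on $V:=\{\sum|z_j|<\varepsilon^2\}$. Let $J$ be $m$--fold integration in $z_1$, starting from $z_1=0$. Multiplication by $z_j$ has norm at most $\varepsilon$. So does $\partial^\alpha J$ for $|\alpha|\le m$, unless $\partial^\alpha=\partial_1^m$. Hence $\|PJ-1\|\le1/2$ for small $\varepsilon$, and $Q:=J(PJ)^{-1}$ is a right inverse of $P$.

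Neither $PJ$ nor its inverse lowers the order of vanishing at $0$. On series vanishing to order $l$, the operator $J$ has norm at most $\varepsilon^{2m}l!/(l+m)!$, and it raises that order by $m$. Therefore
$$\|Q^k\|\le(2\varepsilon^{2m})^k/(mk)!\,.$$
For a polynomial $u$, estimate (\ref{eq:cauchy}) on the unit polydisk gives $\|P^ku\|\le C_uC^k(mk)!$, with $C$ independent of $u$ and $\varepsilon$. Fix $\varepsilon$ so small that also $2\varepsilon^{2m}C<1$. Then $u-Q^kP^ku\to u$ in $\mathcal{X}$, and $u-Q^kP^ku$ is annihilated by $P^k$. The values $(au)(0)$ for polynomials $u$ determine $a(0,\cdot)$. So it suffices to prove $(av)(0)=0$ for every $v\in\mathcal{X}$ with $P^kv=0$ for some $k\ge1$.

(ii) Given such $v$ and $k$, put $u_j:=P^{k-1-j}v$ for $0\le j<k$ and $u_j:=Q^{j-k+1}v$ for $j\ge k$. These functions are holomorphic on $V$, and $Pu_0=0$, $Pu_{j+1}=u_j$. The linear functionals $\lambda_j(b):=(T(b)u_j)(0)$ on $\cB$ satisfy
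$$\lambda_0(bx)=0\,,\qquad\lambda_{j+1}(bx)=\lambda_j(b)\,,\qquad|\lambda_j(b)|\le C(b)M_j\,,$$
where $M_j:=1+\sup_{V/2}|u_j|$. We show that all $\lambda_j$ are continuous. This gives $(av)(0)=\lim_i\lambda_{k-1}(b_i)=0$.

Suppose that $l$ is the least index for which $\lambda_l$ is discontinuous. Then $\lambda_l$ is unbounded on every neighbourhood of $0$. Fix a complete translation invariant metric on $\cB$. We choose $c_0,c_1,\dots$ recursively so that $\operatorname{dist}(c_jx^i,0)\le2^{-j}$ for $0\le i\le j$, $|\lambda_i(c_j)|\le1$ for $i<l$, and
$$|\lambda_l(c_j)|\ge jM_{j+l}+l+\sum_{i<j}|\lambda_{j+l-i}(c_i)|\,.$$
Let $c:=\sum_ic_ix^i$. The tail of this series over $i>j+l$ lies in $\cB x^{j+l+1}$, and so $\lambda_{j+l}$ annihilates it. Thus
$$|\lambda_{j+l}(c)|=\Big|\sum_{i\le j+l}\lambda_{j+l-i}(c_i)\Big|\ge jM_{j+l}\,.$$
This is impossible for $j>C(c)$.
\end{proof}

For Theorem~\ref{thm:ext} we have to show that $T$ increases norms on $\cB_1^d$ by at most a factor $C^d$. We do this by expanding in ordered monomials at a generic point of phase space. The estimate we need is a finite version of those familiar from the calculus of analytic symbols \cite{BK}.

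Let $h$ be a central variable, unrelated to $\hbar$. Let $\cW$ be the algebra generated by $h$ and all $z_j$ and $h\partial_j$, so that $\cW/h\cW=\C[z,\zeta]$. Fix a point $p=(z^0,\zeta^0)$ and a basis $u_1,\dots,u_{2n}$ of the span of the elements $z_j-z_j^0$ and $h\partial_j-\zeta_j^0$. Since $[u_i,u_j]\in\C h$, the algebra $\cW$ is graded if we give $u_j$ weight $1$ and $h$ weight $2$. Let $\cW_{>N}$ be the ideal spanned by the homogeneous elements of weight greater than $N$.

\begin{lemma}\label{lem:rewrite}
Let $y_j\in u_j+\cW_{>1}$ for $1\le j\le2n$, and write $y^\alpha=y_1^{\alpha_1}\cdots y_{2n}^{\alpha_{2n}}$. There is a constant $C$ such that the following holds for all $N\ge1$. The elements $(Nh)^ky^\alpha$ with $2k+|\alpha|\le N$ form a basis of $\cW/\cW_{>N}$. In this basis, every word in the letters $u_1,\dots,u_{2n},Nh$ has coefficients of $\ell^1$--norm at most $C^N$.
\end{lemma}

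\begin{proof}
The first assertion holds because $h^ky^\alpha$ equals $h^ku^\alpha$ up to terms of higher weight.

For the second we consider words in the letters $u_j$ and $y_j$, of weight $1$, and the central letter $t:=Nh$, of weight $2$. Words of weight greater than $N$ are discarded. An inversion of a word is a pair of letters, other than $t$, whose indices appear in decreasing order. Let $\varepsilon>0$ be small, and give the letters $y_j$, $u_j$, $t$ the costs $\varepsilon$, $2\varepsilon$, $\varepsilon^3$. The cost of a word with $I$ inversions is $(1+1/N)^I$ times the product of the costs of its letters. The cost of $\sum c_ww$ is $\sum|c_w|\operatorname{cost}(w)$.

We rewrite words by the rules
$$u_j=y_j+r_j(u,h)\,,\qquad y_jy_i=y_iy_j+h\,q_{ij}(u,h)\quad(j>i)\,.$$
Here $r_j$ and $q_{ij}$ are fixed polynomials, all terms of $r_j$ have weight at least $2$, and $h=t/N$. One replacement creates $O(N)$ inversions, which multiplies the cost by a bounded factor. Under the first rule the main term has half the cost of the original word, and the other terms have $O(\varepsilon)$ times that cost. Under the second rule the corresponding factors are $N/(N+1)$ and $O(\varepsilon/N)$. The implied constants do not depend on $N$ or $\varepsilon$. We can therefore fix $\varepsilon\le1/2$, independently of $N$, so that neither rule increases the cost.

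The process terminates, since each step lexicographically lowers the tuple
$$(-\text{weight},\ -\text{number of letters }t,\ \text{number of letters }u_j,\ \text{number of inversions})\,.$$
It ends with a combination of basis elements. The original word has cost at most $(1+1/N)^{N^2}\le e^N$, and each basis element has cost at least $\varepsilon^{2N}$. So we may take $C=e\varepsilon^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(i) Let $\cW$ and $\cW'$ be the above algebras in dimensions $n$ and $n'$. By (T1), the Rees algebra $\widetilde\cB:=\bigoplus_dh^d\cB_1^d$ is contained in $\cW$, and $R:=\widetilde\cB/h\widetilde\cB$ is a subalgebra of $\C[z,\zeta]$. The map $T$ induces a homomorphism $\widetilde\cB\to\cW'$ which fixes $h$. It also induces a second embedding $R\subset\C[z',\zeta']$.

Choose a finitely generated subalgebra $R_0\subset R$ with the same field of fractions. As $R$ has countable dimension, its elements can be written as fractions from $R_0$ with countably many denominators. The maps from $\C^{2n}$ and $\C^{2n'}$ to $\Spec R_0$ are dominant, and a complex variety is not a countable union of proper subvarieties. Hence there is a smooth point $q\in\Spec R_0$ such that
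\begin{itemize}
\item none of the denominators vanishes at $q$;
\item $q$ is the image of a point $p\in\C^{2n}$ at which the first map is a submersion;
\item $q$ is the image of a point $p'\in\C^{2n'}$.
\end{itemize}
Then $R$ lies in the local ring of $q$. So $p$ and $p'$ define the same maximal ideal $\mathfrak n\subset R$, and $R_{\mathfrak n}$ is that local ring. In particular, the differential at $p$ is injective on $\mathfrak n/\mathfrak n^2$. We grade $\cW$ and $\cW'$ by the weights at $p$ and $p'$.

(ii) Let $\mathfrak m\subset\widetilde\cB$ be the preimage of $\mathfrak n$. Then $\mathfrak m\subset\cW_{>0}$ and $T\mathfrak m\subset\cW'_{>0}$. Choose $y_1,\dots,y_r\in\mathfrak m$ representing a basis of $\mathfrak n/\mathfrak n^2$. Their parts $u_1,\dots,u_r$ of weight one are linearly independent. Complete these to a basis $u_1,\dots,u_{2n}$, and put $y_j:=u_j$ for $j>r$.

Let $d\ge1$ and $N:=(K+2)d$, where $K$ satisfies (T1) for both algebras. For a symbol $b=\sum b_{\alpha\beta}z^\beta\zeta^\alpha$ in $\cB_1^d$ or $\cB_2^d$ we have
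\begin{equation}\label{eq:rees}
h^db=\sum b_{\alpha\beta}N^{|\alpha|-d}\,(Nh)^{d-|\alpha|}z^\beta(h\partial)^\alpha\,.
\end{equation}
All homogeneous components of (\ref{eq:rees}) have weight at most $N$. Put $|b|_d:=\sum|b_{\alpha\beta}|N^{|\alpha|}$. Below, $C$ denotes constants which do not depend on $d$ or $b$.

Let $b\in\cB_1^d$. The monomials in $y_1,\dots,y_r$ span $R/\mathfrak n^{N+1}$. So every element of $\widetilde\cB$ is a combination of ordered monomials in $y_1,\dots,y_r$ modulo $\mathfrak m^{N+1}+h\widetilde\cB$. Iterating this and using $h\in\mathfrak m$, we obtain a finite sum
$$h^db\equiv\sum c_{k\alpha}(Nh)^ky_1^{\alpha_1}\cdots y_r^{\alpha_r}\pmod{\mathfrak m^{N+1}}\,.$$
Reduce this modulo $\cW_{>N}$. By (\ref{eq:rees}), $h^db$ is a combination of words in the $u_j$ and $Nh$ whose coefficients have $\ell^1$--norm at most $C^dN^{-d}|b|_d$. Lemma~\ref{lem:rewrite} gives
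$$\sum_{2k+|\alpha|\le N}|c_{k\alpha}|\le C^dN^{-d}|b|_d\,.$$
On the other hand, applying $T$ gives
$$h^d\,Tb\equiv\sum_{2k+|\alpha|\le N}c_{k\alpha}(Nh)^k(Ty_1)^{\alpha_1}\cdots(Ty_r)^{\alpha_r}\pmod{\cW'_{>N}}\,.$$
The $Ty_j$ are fixed polynomials in $h$ and the coordinates $u'_j$ centred at $p'$, which we order with the $z'$--coordinates first. We multiply out and apply Lemma~\ref{lem:rewrite} in $\cW'$ with $y_j=u_j'$. Since $h^dTb$ has no components of weight greater than $N$, this bounds all its coefficients in the basis $(Nh)^k(u')^\alpha$. Expanding about the origin and comparing with (\ref{eq:rees}), we get
\begin{equation}\label{eq:expbound}
|Tb|_d\le C^d|b|_d\,,\qquad b\in\cB_1^d\,.
\end{equation}

(iii) On $\cB_1^d$ and $\cB_2^d$, each norm $\|\cdot\|_{\rho,\delta}$ agrees with $|\cdot|_d$ up to a factor $C^d$. Indeed, in view of (T1), one inequality follows from $\sup_\zeta|\zeta|^ke^{-\delta|\zeta|}\le(N/\delta)^k$ for $k\le d$. The other follows from the Cauchy estimates with $|\zeta_j|=N$. By (\ref{eq:expbound}) and (T2), the series $\sum_dT\pi_db$ converges for every $b\in\cB_1$. It extends $T$, is continuous by the Banach--Steinhaus theorem, and is multiplicative by density. The same construction for $T^{-1}$ gives its inverse.
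\end{proof}

\section{The commutative case}\label{sec:comm}

A variety is \emph{spherical} for a connected reductive group $L$ if a Borel subgroup of $L$ has an open orbit on it. We use two known facts about a flag variety $Z$ of $G^0$ and a connected reductive subgroup $L\subset G^0$ with Lie algebra $\mathfrak l$.
\begin{itemize}
\item[(S1)] If $\C[T^*Z]^L$ is Poisson commutative, then $Z$ is $L$--spherical.
\item[(S2)] If $Z$ is $L$--spherical, then $\C[T^*Z]^L$ is a polynomial ring, and it is algebraic over the image of $S(\mathfrak l)^L$.
\end{itemize}
For (S2) see \cite[\S\S6--7]{Kn}. For (S1), let $O$ be the dense orbit in the image of the moment map of $T^*Z$. Then $\C[\overline O]^L\subset\C[T^*Z]^L$ is Poisson commutative. By results of Losev \cite{Lo}, see \cite[Theorem 1.2 and Section 9]{Ki}, this means that $L$ acts coisotropically on $O$. That property is equivalent to the sphericity of $Z$, see \cite[Satz 7.1]{Kn} and \cite[Section 2]{AP}.

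\begin{lemma}\label{lem:cusp}
Let $D=\Ball^n$, and suppose that $H$ is not reductive. After a suitable Cayley transform onto $\{(w,\tau)\in\C^{n-1}\times\C:\operatorname{Im}\tau>|w|^2\}$ we have $\Gamma\subset\mathrm{U}(n-1)\ltimes N$, where $N$ is the Heisenberg group generated by the real flows of
$$\partial_\tau\qquad\text{and}\qquad L_v:=v\cdot\partial_w+2i(\bar v\cdot w)\,\partial_\tau\,,\quad v\in\C^{n-1}\,.$$
The identity component of $H\cap\Aut(D)$ is a direct product $S\times N'$ of a torus $S\subset\mathrm{U}(n-1)$ and a connected subgroup $N'\subset N$.
\end{lemma}

\begin{proof}
The unipotent radical $N'$ of $H\cap\Aut(D)$ is nontrivial, so it has exactly one fixed point on the boundary. This point is fixed by $\Gamma$, and we send it to infinity. In a discrete group, loxodromic elements with a common fixed point have the same axis. If $\Gamma$ contained a loxodromic element, then $\Gamma$, and hence $H$, would therefore fix a second boundary point. This is impossible, so $\Gamma\subset\mathrm{U}(n-1)\ltimes N$. Discrete parabolic groups are virtually nilpotent \cite{Bow}. Thus the identity component is nilpotent, and it is the direct product of $N'$ and a compact torus. We conjugate this torus into $\mathrm{U}(n-1)$.
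\end{proof}

\begin{proposition}\label{prop:comm}
Suppose that $D$ is a ball or that $H$ is reductive, and that $\cP_\hbar(X)$ is commutative for one $\hbar$. Then $\cR(D)^{H^0}$ is a polynomial ring, and $\cP_\hbar(D)^{H^0}$ is commutative for every $\hbar\in\mathscr{D}(D)$.
\end{proposition}

\begin{proof}
Put $\cR_0:=\cR(D)^{H^0}$, and let $\mathfrak h$ be the Lie algebra of $H$. The principal symbols of commuting operators Poisson commute. So $\cR(X)=\cR(D)^H$ is Poisson commutative. The domain $\cR_0$ is integral over $\cR(X)$, and therefore a derivation of $\cR_0$ which vanishes on $\cR(X)$ is zero. Applying this to each argument of the bracket in turn, we see that $\cR_0$ is Poisson commutative.

(i) Let $H$ be reductive. By (S1) and (S2), $\cR_0$ is a polynomial ring which is algebraic over the image $\mathcal Z$ of $S(\mathfrak h)^{H^0}$. Fix any $\hbar$. By Proposition~\ref{prop:basic}\,(c), the centre of the enveloping algebra of $\mathfrak h$ maps to the centre of $\cP_\hbar(D)^{H^0}$. So the homogeneous elements of $\mathcal Z$ are principal symbols of central elements. Suppose that $f\in\cP_\hbar(D)^{H^0}$ is not central. Let $e$ be the maximum of $\ord[f,g]-\ord g$ over all $g$ in this algebra with $[f,g]\ne0$. Then $[f,\cdot]$ induces a nonzero derivation of degree $e$ of $\cR_0$ which vanishes on $\mathcal Z$. This is a contradiction.

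(ii) In the remaining case Lemma~\ref{lem:cusp} applies. Write $\C^{n-1}=W_0\oplus W_1$, where $W_0$ is the fixed space of $S$ and $W_1$ is its orthogonal complement. The image of $N'$ modulo the centre of $N$ is a real subspace $W'\subset W_0$. Note that $[L_v,L_{v'}]=4\operatorname{Im}(\bar v\cdot v')\,\partial_\tau$. Let $I$ be the annihilator of $W'$ in $W_0$ for this symplectic form.

The centralizer $\mathfrak c$ of $\mathfrak h$ in $\g$ is the part of degree one of $\cR_0$. So $\mathfrak c$ is abelian, and $\cR_0$ Poisson commutes with $\mathfrak h+\mathfrak c$. As $L_v\in\mathfrak c$ for $v\in I$, the space $I$ is isotropic. We may therefore choose unitary coordinates in which
$$W_0=\C^k\times\C^l\,,\qquad I=\R^k\times\{0\}\,,\qquad W'=\R^k\times\C^l\,,$$
and $S$ is diagonal on $W_1$. Let $(\eta,\sigma)$ be the coordinates dual to $(w,\tau)$. Then $\mathfrak c$ contains the fields with symbols
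\begin{equation}\label{eq:gens}
\sigma\,,\qquad\eta_j+2iw_j\sigma\quad(j\le k)\,,\qquad w_j\eta_j\quad(j>k+l)\,.
\end{equation}
The complex space $\mathfrak h+\mathfrak c$ also contains $\eta_j$ and $w_j\sigma$ for $k<j\le k+l$.

Consider a polynomial in $(w,\tau,\eta,\sigma)$ which Poisson commutes with all these functions. It is independent of $\tau$, and of $w_j$ and $\eta_j$ for $k<j\le k+l$. It is annihilated by $\partial_{w_j}-2i\sigma\partial_{\eta_j}$ for $j\le k$, and by $w_j\partial_{w_j}-\eta_j\partial_{\eta_j}$ for $j>k+l$. So it is a polynomial in the algebraically independent functions (\ref{eq:gens}). Thus $\cR_0=S(\mathfrak c)$. For every $\hbar$, the algebra $\cP_\hbar(D)^{H^0}$ is then generated by the commuting elements $\hat v$ with $v\in\mathfrak c$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:one}, \ref{thm:higher} and Corollary \ref{cor:strong}}\label{sec:proofs}

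\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:basic} we may regard both algebras as tame algebras. Let $T$ be an isomorphism. If $\cP(Y)=\C$, then $\cA(Y)=\C$ by (T2), and (a) is trivial. Otherwise $T$ is continuous by Theorem~\ref{thm:auto}, and it is a homeomorphism by the open mapping theorem. Hence $T$ and $T^{-1}$ preserve condition (\ref{eq:growth}), and $T$ is filtered by Theorem~\ref{thm:growth}. The existence in (b) is Theorem~\ref{thm:ext}. Uniqueness follows from (a) and the density of $\cP(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
(i) A Fuchsian group is finite cyclic, infinite cyclic, infinite dihedral or non--elementary. We have $\cR(\D)=\C[\zeta,z\zeta,z^2\zeta]$, and we may conjugate $\Gamma$ in $G=\mathrm{PGL}_2(\C)$. If $\Gamma$ is infinite cyclic, then $H$ becomes the group of translations or of dilations, and $\cR(X)$ is $\C[\zeta]$ or $\C[z\zeta]$. In the dihedral case $\cR(X)=\C[(z\zeta)^2]$. So in these cases $\cP_\hbar(X)$ is a polynomial ring in one element, of order $1$ or $2$ respectively. Theorem~\ref{thm:ext} gives $\cA_\hbar(X)\cong\cE(1)$ or $\cE(2)$. A non--elementary group is not virtually solvable. Hence it is Zariski dense, and $\cA(X)=\C$ by (T2).

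In these three cases $\dim\cP^d(X)$ equals $d+1$, $\lfloor d/2\rfloor+1$ and $1$. For a group of order $N$ it is asymptotic to $d^2/N$. By Theorem~\ref{thm:main}\,(a), the algebra determines which case occurs, and it determines $N$.

(ii) It remains to treat the rotation group $\Gamma=\Gamma'$ of order $N$. The operators $\Op\hat v$ are spanned by
$$\partial\,,\qquad\theta:=z\partial+\nu/2\,,\qquad e:=z^2\partial+\nu z\,,$$
and the Casimir element is $\theta^2-\theta-e\partial=\nu(\nu-2)/4$. Comparing associated graded algebras, we see that $\cP_\hbar(\D)$ is the quotient of the enveloping algebra of $\mathfrak{sl}_2$ by this relation, as a filtered algebra with $G$--action. The relation is unchanged by $\nu\mapsto2-\nu$. Taking invariants and using Theorem~\ref{thm:main}\,(b), we find that the condition in (a) is sufficient.

Conversely, an isomorphism restricts to a filtered isomorphism $T$. We have to show that $(\nu-1)^2=(\nu'-1)^2$, where $\nu'=1/\hbar'$. If $N=1$, then $T$ induces an automorphism of $[\cP^1,\cP^1]=\mathfrak{sl}_2$. This automorphism fixes the Casimir element, and the claim follows.

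Let $N\ge2$. Then $\cP^d(X)$ is spanned by the elements $\theta^ke^{jN}$ and $\theta^k\partial^{jN}$ with $k+jN\le d$. The set of eigenvalues of $[\theta,\cdot]$ is $N\mathbb{Z}$, so $T\theta=\pm\theta'+c$ with $c\in\C$. After composing with the automorphism induced by $z\mapsto1/z$, we may assume that the sign is $+$. In $\cP^N(X)$, the eigenspaces for $\pm N$ are spanned by $e^N$ and $\partial^N$. Hence $T$ maps
$$\partial^Ne^N=q_\nu(\theta):=\prod_{j=0}^{N-1}\Big(\big(\theta+j+\tfrac12\big)^2-\tfrac14(\nu-1)^2\Big)$$
to a multiple of $q_{\nu'}(\theta')$. Both polynomials are monic, so $q_\nu(t+c)=q_{\nu'}(t)$. The coefficient of $t^{2N-1}$ gives $c=0$, and the coefficient of $t^{2N-2}$ gives the claim.
\end{proof}

\begin{remark}[Punctured disk and annulus]\label{rem:explicit}
The generators of order one are $f_0=-1/\log|z|$ on the punctured disk and $f_R=-i\tan\big(\pi\log|z|/(2\log R)\big)$ on the annulus $1/R<|z|<R$. By \cite[Section 6]{KRSW2}, star multiplication by $f_0$ acts on entire functions of $x=f_0$ as $x+\hbar x^2\partial_x$. Star multiplication by $f_R$ acts on entire functions of $x=f_R$ as $x+\hbar(x^2-1)\partial_x$. Computing the star powers of $\nu f_0$ and $\nu f_R$, we find that the isomorphism with $f_0\mapsto f_R$ is given by
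$$f_0^{\,k}\longmapsto\frac1{\nu(\nu+1)\cdots(\nu+k-1)}\,\frac{\partial^k}{\partial t^k}\Big|_{t=0}(\cosh t-f_R\sinh t)^{-\nu}\,,$$
where all powers are pointwise. It depends on $\hbar$, as Theorem~\ref{thm:old} requires.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
(a) If the algebras are isomorphic, then $\dim\cP^1(X)=\dim\cP^1(D)$ by Theorem~\ref{thm:main}. So $\Gamma$ fixes all linear functions on $\Omega\subset\g$. These separate the points of $D$, and hence $\Gamma$ is trivial. The converse is clear.

(b) By Proposition~\ref{prop:comm}, $\cR(D)^{H^0}$ is a graded polynomial ring on which the finite group $H/H^0$ acts. Let $M$ be an invariant graded complement to the square of its ideal of positive degree, taken in that ideal. Then $\cR(D)^{H^0}=S(M)$. Let $t_1,\dots,t_r$ be a homogeneous basis of $M$, of degrees $d_1,\dots,d_r$, and let $\Phi$ be the linear group induced by $H/H^0$.

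For any $\hbar$ we lift $M$ equivariantly to the commutative algebra $\cP_\hbar(D)^{H^0}$. The resulting homomorphism $S(M)\to\cP_\hbar(D)^{H^0}$ is equivariant and induces the identity on associated graded algebras. Taking invariants, we obtain a filtered isomorphism
$$\cR(X)=\C[t_1,\dots,t_r]^\Phi\longrightarrow\cP_\hbar(X)\,.$$
By Theorem~\ref{thm:ext} it extends to an isomorphism $\cE(d_1,\dots,d_r)^\Phi\to\cA_\hbar(X)$. It also shows that $\cP_\hbar(X)$ and $\cP_{\hbar'}(Y)$ admit a filtered isomorphism exactly when $\cR(X)$ and $\cR(Y)$ admit a graded one. The last assertion now follows from Theorem~\ref{thm:main}.

(c) If the condition holds, then each $\cP^d(X)$ consists of $G^0$--invariant functions. These are constant, so $\cA(X)=\C$ by (T2). Conversely, let $v$ be a $\Gamma$--fixed vector. Choose a Hermitian norm which is invariant under the stabilizer $K_0$ of $0$ in $\Aut(D)$. The function $\gamma\mapsto\|\gamma^{-1}v\|^2$ is a matrix coefficient of $\Aut(D)$, and it extends to a regular function on $G$. This function is left invariant under $\Gamma$. It is right invariant under the Zariski closure of $K_0$, which is the stabilizer of $E$. So it defines an element of $\cP(X)$. If it is constant, then the $\Aut(D)$--orbit of $v$ is bounded. Thus $v$ is fixed by all unipotent one--parameter subgroups of $\Aut(D)$. These generate $\Aut(D)^0$, so $v$ is fixed by $G^0$.

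For the ball $G$ is connected, and Zariski density clearly implies the condition. Suppose that $H\ne G$. If $H$ is reductive, then $G/H$ is an affine variety of positive dimension. A nonconstant regular function on it is a $\Gamma$--fixed vector, in a finite dimensional module, which is not fixed by $G$. If $H$ is not reductive, then $\partial_\tau\in\g$ is such a vector by Lemma~\ref{lem:cusp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Let $J=\operatorname{diag}(1,-1,\dots,-1)$ and $v=(1,z)^{\rm T}$. For a matrix $A$ put $f_A(z):=v^*JAv/(1-|z|^2)$. The map $A\mapsto f_A$ is an equivariant linear bijection onto $\cP^1(\Ball^n)$, so it maps $\mathcal C(\Gamma)$ onto $\cP^1(X)$. Formula (\ref{eq:origin}) gives
$$f_A\star_\hbar f_B=(1+\hbar)f_Af_B-\hbar f_{BA}$$
at the origin, and hence everywhere by invariance. Let $T$ be the given map. By Theorem~\ref{thm:main}\,(a), $Tf_A=f_{A'}$ for a linear bijection $A\mapsto A'$ from $\mathcal C(\Gamma)$ onto $\mathcal C(\Gamma')$. The identity
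$$(1+\hbar)\,T(f_Af_B)-\hbar f_{(BA)'}=(1+\hbar)f_{A'}f_{B'}-\hbar f_{B'A'}$$
is affine in $\hbar$ and holds for two values. So it holds for $\hbar=-1$, where it reads $(BA)'=B'A'$.
\end{proof}

\end{document}
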